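\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\newtheorem{example}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{proposition}[defi]{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title[Fundamental group schemes and rational chains]{On the classification of
fundamental group schemes of rationally chain connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

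\begin{abstract}
We work over an algebraically closed field of positive characteristic. Antei and
Biswas stated that proper normal rationally chain connected varieties have finite
fundamental group scheme. We determine exactly which group schemes occur. They are
the completions of the finitely presented formal groups that have, over some field,
a torsor with no reduction to a proper subgroup. They have finitely many components
and finite height, but some are infinite, so the finiteness statement has to be
corrected. Without normality, the $S$-fundamental group schemes that occur are
exactly the completions of all finitely presented formal groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $X$ be a
proper variety over $k$ with a point $x\in X(k)$. Nori's fundamental group scheme
$\pi(X,x)$ classifies the pointed torsors over $X$ under finite group schemes
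\cite{N1}, \cite{N2}. It is the largest profinite quotient of the $S$-fundamental
group scheme $\pi^S(X,x)$ \cite{La}. For smooth projective $X$ it is trivial when
$X$ is separably rationally connected \cite{Bi}, and also when $X$ is Frobenius
split and rationally chain connected \cite{LL}.

Suppose that $X$ is normal and rationally chain connected. By a theorem of
Chambert-Loir its \'etale fundamental group is finite \cite{CL1}. The main theorem
of Antei and Biswas \cite{AB} asserts that $\pi(X,x)$ is finite as well. However,
the proof of \cite[Lemma 3.7]{AB} treats the Frobenius kernel of a profinite group
scheme as finite, which it need not be. Example \ref{exINF} below shows that the
assertion itself fails. Our aim is to replace it by a necessary and sufficient
condition.

A \emph{formal group} $\Gamma$ is given by a cocommutative Hopf algebra $H$ over
$k$. It is \emph{finitely presented} if $H$ is finitely presented as an associative
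algebra. Its \emph{completion} $\Gamma^{\alg}$ is the affine group scheme whose
representations are the finite dimensional $H$-modules. We call $\Gamma$
\emph{Galois} if, over some field containing $k$, there is a $\Gamma$-torsor with no
reduction to a proper formal subgroup (Definition \ref{defGAL}). A discrete group
is Galois exactly when it is finite, but a connected Galois formal group can be
infinite.

Our result is the following (see Theorem \ref{teoMAIN}).

\begin{theorem}\label{teoINTRO}
For an affine $k$-group scheme $G$ the following are equivalent:
\begin{enumerate}
\item[(a)] $G\simeq\pi(X,x)$ for a proper normal rationally chain connected variety
$X$;
\item[(b)] the same holds with $X$ projective and having at most one singular point;
\item[(c)] $G\simeq\Gamma^{\alg}$ for a finitely presented Galois formal group
$\Gamma$.
\end{enumerate}
Moreover $\pi^S(X,x)=\pi(X,x)$ for every $X$ as in {\rm (a)}.

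If normality is dropped, the group schemes $\pi^S(X,x)$ of proper rationally chain
connected varieties are exactly the completions of all finitely presented formal
groups.
\end{theorem}

The group schemes in (c) have finitely many connected components and finite
abelianization, and their identity component is killed by a power of Frobenius
(Lemma \ref{lemGAL}). The method of \cite{AB} already points to this bound on the
height. The main new points are the finite presentation and the converse.

The closest earlier results are these. Biswas and dos Santos \cite{BdS1}, and Antei
and Mehta \cite{AM}, showed that bundles on smooth, respectively normal, projective
varieties that become trivial on a finite cover are essentially finite. In
\cite{BdS2} the group scheme of the bundles trivialized by one fixed cover is
introduced, and Pauly's example \cite{Pa} is used to show that it can be infinite.
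Descriptions of Tannakian groups by cocommutative Hopf algebras were given by
Biswas, Hai and dos Santos for connections on trivial bundles \cite{BHdS}, and by
Hai, dos Santos and Thinh for pinched varieties \cite{HdST}. We adopt their point of
view. Bassan realized every finite group scheme as the fundamental group scheme of a
smooth projective variety \cite{Ba1}.

In one direction, we trivialize all numerically flat bundles on a single
non-reduced finite cover along which descent is effective, and we read off $H$ from
the descent data. In the other, we spread the torsor over a projective curve, encode
the relations of $H$ in a non-reduced curve, and contract that curve to a point.

\section{Preliminaries}

Varieties are integral. Algebras are associative unital $k$-algebras, and $q$ always
denotes a power $p^e$ with $e\ge1$. A \emph{frame} of a vector bundle is a global
basis. Given $T\to X$, a bundle on $X$ is \emph{trivial on $T$} if its pullback has
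a frame. A proper variety $X$ is \emph{rationally chain connected} if, for each
algebraically closed $\Omega\supseteq k$, any two points of $X(\Omega)$ are joined
by a chain of rational curves.

The group scheme $\pi^S(X,x)$ is the Tannakian group of the numerically flat
bundles, those $E$ for which $E$ and $E^\vee$ are nef. Numerical flatness is
preserved by pullback and can be tested on a proper surjective cover. On a
projective space it means triviality. For these facts see \cite{La}.

Throughout, $(H,\Delta,\varepsilon)$ is the Hopf algebra of the formal group
$\Gamma$. For a commutative algebra $A$, let $\Gamma(A)$ be the group of grouplike
elements of the Hopf $A$-algebra $A\otimes H$. For a scheme $T$ put
$\Gamma(T)=\Gamma(H^0(T,\cO_T))$. Thus $\Gamma$ is the union of the finite schemes
$\Spec V^*$, where $V$ runs over the finite dimensional subcoalgebras of $H$. In
particular $\Gamma(T)=\Gamma(k)$ if $T$ is reduced and connected. We have
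$\Gamma^{\alg}=\Spec H^\circ$, where $H^\circ\subseteq H^*$ consists of the matrix
coefficients of finite dimensional modules.

A \emph{cocycle} on $T\to S$ with values in an algebra $R$ is an element
$c\in H^0(T\times_ST,\cO)\otimes R$ such that
$$c(t,t)=1,\qquad c(t_0,t_1)\,c(t_1,t_2)=c(t_0,t_2).$$
For example, a frame $\tau$ on $T$ of a rank $r$ bundle on $S$ has a cocycle with
values in $M_r(k)$, defined by $\tau(t_1)=\tau(t_0)c(t_0,t_1)$. The
\emph{coefficient space} of $c$ is the smallest subspace $V\subseteq R$ with
$c\in H^0(T\times_ST,\cO)\otimes V$. We say that $c$ \emph{generates} if $V$
generates the algebra $R$.

A \emph{$\Gamma$-cocycle} is a cocycle with values in $H$ that lies in
$\Gamma(T\times_ST)$. Its coefficient space is a subcoalgebra containing $1$. This
space is stable under the antipode, because $c(t_0,t_1)^{-1}=c(t_1,t_0)$. Hence it
generates a Hopf subalgebra.

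\begin{defi}\label{defGAL}
A formal group $\Gamma$ is \emph{Galois} if there are a finite extension $K'/K$ of
fields containing $k$ and a generating $\Gamma$-cocycle on $\Spec K'\to\Spec K$.
\end{defi}

Enlarging $K'$ does not change the coefficient space.

\begin{lemma}\label{lemGAL}
If $\Gamma$ is Galois, then $\Gamma^{\alg}$ is profinite with finitely many
connected components, its identity component is killed by a power of Frobenius, and
its abelianization is finite.
\end{lemma}

\begin{proof}
Take $K'/K$ normal, with automorphism group $\Sigma$, and put $A=K'\otimes_KK'$. The
generating cocycle $c$ defines a point of $\Gamma^{\alg}(A)$. This point lies in no
proper closed subgroup. Indeed, if a Hopf ideal $J\subseteq H^\circ$ vanishes at it,
then $J^\perp$ is a subalgebra of $H$ containing the coefficients of $c$, so $J=0$.

We have $A_{\rm red}=\prod_{\sigma\in\Sigma}K'$. Let
$c_\sigma\in\Gamma(K')=\Gamma(k)$ be the corresponding values of $c$. The cocycle
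identity gives $c_\sigma c_{\sigma'}=c_{\sigma\sigma'}$. Choose $q$ such that
$a^q=0$ for every nilpotent $a\in A$, and let $\Phi:\GL_r\to\GL_r$ raise the entries
to the $q$-th power. For a representation $\rho:\Gamma^{\alg}\to\GL_r$, let
$\Lambda$ be the finite group $\{\rho(c_\sigma)\}$. Then $\rho(c)$ lies in the
finite group scheme $\Phi^{-1}(\Phi(\Lambda))$, and hence so does the image of
$\rho$. This image therefore has at most $|\Sigma|$ components, and its identity
component is killed by $\Phi$. Neither $\Sigma$ nor $q$ depends on $\rho$.

For the last claim it suffices to show that the largest commutative quotient
$H^{\rm ab}$ of $H$ is finite dimensional. If not, the affine algebraic group
$\Spec H^{\rm ab}$ contains $\mathbb G_a$ or $\mathbb G_m$, so $H$ surjects onto
$R=k[s]$ or $R=k[s^{\pm1}]$. The image of $c$ is a descent datum for a line bundle
on $\Spec(K\otimes R)$. That bundle is trivial, so the image of $c$ is
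$u(t_0)u(t_1)^{-1}$ for a unit $u$ of $K'\otimes R$. As $u$ is a monomial in $s$,
this cocycle has scalar coefficients. But it generates $R$, a contradiction.
\end{proof}

The next two lemmas are standard.

\begin{lemma}\label{lemEQ}
Let $T_1\rightrightarrows T_0$ be two morphisms of finite schemes over a Noetherian
scheme $S$. Let $T$ be their coequalizer, that is, the relative spectrum of the
equalizer of $\cO_{T_0}\rightrightarrows\cO_{T_1}$. For a vector bundle $E$ on $S$,
the frames on $T$ are the frames on $T_0$ whose two pullbacks to $T_1$ agree.
\end{lemma}

\begin{proof}
Tensoring with $E$ or $E^\vee$ preserves equalizers. Apply this to a frame and to
its dual frame.
\end{proof}

\begin{lemma}\label{lemFORMAL}
Let $\phi:T\to S$ be a proper morphism of Noetherian schemes and $o\in S$ a closed
point. Let $Y\subseteq T$ be a closed subscheme with support $\phi^{-1}(o)$, whose
ideal $J$ satisfies $H^1(J^a/J^{a+1})=0$ for all $a\ge1$. Then a vector bundle $E$
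on $T$ that is trivial on $Y$ is trivial on the inverse image of a neighbourhood of
$o$.
\end{lemma}

\begin{proof}
By the vanishing, a frame on $Y$ lifts successively to all the $E/J^aE$. By the
theorem on formal functions it lies in the image of the completion of
$(\phi_*E)_o$, hence in the image of $(\phi_*E)_o$. The sections so obtained form a
frame near $\phi^{-1}(o)$, and $\phi$ is closed.
\end{proof}

Rational chain connectedness is used through the following lemma. As in \cite{CL1}
and \cite{AB}, we join a closed point to the generic point. Bundles that are trivial
on rational curves were studied in \cite{BdS3}.

\begin{lemma}\label{lemCHAIN}
Let $X$ be a proper rationally chain connected variety. There is a finite surjective
morphism of varieties $f:Y\to X$ such that every vector bundle that is trivial on
all morphisms $\PP^1_k\to X$ is trivial on $Y$.
\end{lemma}

\begin{proof}
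There are a finite extension $K'$ of $k(X)$ and morphisms
$F_1,\dots,F_m:\PP^1_{K'}\to X$ such that $F_1(0)=x$, $F_i(\infty)=F_{i+1}(0)$, and
$F_m(\infty)$ is the generic point $\Spec K'\to X$. Let $Y$ be the normalization of
$X$ in $K'$.

Let $E$ be as in the statement. It is trivial on every $\PP^1_\kappa\to X$, for any
field $\kappa\supseteq k$: spread the morphism out over a variety, and apply
cohomology and base change at a closed point. So each $F_i^*E$ is trivial, and its
global sections identify its fibres at $0$ and $\infty$. Composing these
identifications gives an isomorphism between $E_x\otimes\cO_Y$ and $f^*E$ at the
generic point of $Y$. As $Y$ is normal, it suffices to extend it over each local
ring $O$ of codimension one.

Every point of $X(K')$ extends uniquely to $X(O)$, so the fibre of $E$ at it has a
natural $O$-lattice. We check that each $F_i$ respects these lattices. After a
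sequence of blow-ups $T\to\PP^1_O$ at closed points, $F_i$ extends to $T\to X$
\cite[Theorem 26.1]{Li}. The reduced components of the special fibre are projective
lines over fields, so $E$ is trivial on each. An exceptional curve has conormal
bundle $\cO(1)$. By Lemma \ref{lemFORMAL}, the pullback of $E$ therefore descends
through each blow-up in turn. The resulting bundle on $\PP^1_O$ is trivial on the
special fibre, hence trivial by the same lemma. Thus $E$ is trivial on $T$. The
sections $0$ and $\infty$ lift to $T$, so the two lattices correspond.
\end{proof}

\section{The main theorem}

Descent along the morphism of Lemma \ref{lemCHAIN} need not be effective. We first
replace it by a morphism for which it is. This step uses $p>0$.

\begin{lemma}\label{lemCOVER}
Let $f:Y\to X$ be a finite surjective morphism of proper varieties. There is a
finite morphism $g:W\to X$ such that
\begin{enumerate}
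\item $g_*\cO_W$ is torsion free;
\item $g$ has sections locally for the fppf topology;
\item a vector bundle on $X$ is trivial on $W$ if and only if it is trivial on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\in X(k)$. We construct a finite $W\to X$ that satisfies (1), has a section
over a flat neighbourhood of $z$, and trivializes every bundle $E$ that is trivial
on $Y$. The disjoint union of $Y$ and finitely many such schemes then has all three
properties. None of the schemes chosen below depends on $E$.

\emph{Step 1: a flat neighbourhood.} Let $y_1,\dots,y_l$ be the points of $Y$ over
$z$. Choose an affine \'etale neighbourhood $(U,u)$ of $z$ such that
$Y_U=\coprod Y_i$, where $Y_i$ has a single point over $u$, namely $y_i$. Shrink $U$
so that $Y_i\times_UY_j$ maps into the connected component of $Y\times_XY$ through
$(y_i,y_j)$. This is possible because the part that maps to other components has
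closed image in $U$, and this image misses $u$. Write $U=\Spec A$ and
$Y_U=\Spec B$. Both rings are reduced, and $A\subseteq B$.

Fix a basis of $E_z$, and let $\tau_i$ be the frame on $Y$ that equals this basis at
$y_i$. The pullbacks of $\tau_i$ and $\tau_j$ agree on the reduced connected
component of $Y\times_XY$ through $(y_i,y_j)$, since functions there are constant.
By Lemma \ref{lemEQ}, the frames $\tau_i|_{Y_i}$ come from a frame $\tau$ on
$U'=\Spec A'$, where
$$A'=\{b\in B\ :\ b\otimes1=1\otimes b\ \text{ in }(B\otimes_AB)_{\rm red}\}.$$
The finite surjective morphism $U'\to U$ is radicial. Indeed, two geometric points
with the same image lift to a point of $(Y_U\times_UY_U)_{\rm red}$, so they are
equal. A finite universal homeomorphism factors a power of Frobenius
\cite[Proposition 6.6]{Ko}, so $A'^{\,q}\subseteq A$ for some $q$. Choose generators
$b_1,\dots,b_n$ of $A'$ over $A$ and put
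$$A''=A[t_1,\dots,t_n]/(t_1^q-b_1^q,\dots,t_n^q-b_n^q),\qquad U''=\Spec A''.$$
All $q$-th powers in $A''$ lie in $A$, so the surjection $A''\to A'$ has nilpotent
kernel $I$. The morphism $j:U''\to X$ is affine and flat.

\emph{Step 2: compactification.} Let $\cA$ be the integral closure of $\cO_X$ in
$j_*\cO_{U''}$. It is torsion free and is the filtered union of its coherent
subalgebras. It contains the ideals $\cN_a=j_*(I^a)$ for $a\geq1$. The quotient
$\mathcal B=\cA/\cN_1$ is the integral closure of $\cO_X$ in $j_*\cO_{U'}$. It is
coherent because $U'$ is reduced.

Express $\tau$ and its dual in a local frame of $E$ on $X$. On each $Y_i$ the
entries come from functions on $Y$, so they are integral over $\cO_X$. Hence $\tau$
extends to a frame of $E\otimes\mathcal B$.

\emph{Step 3: removing the obstructions.} We construct coherent subalgebras
$\cA_1\subseteq\cA_2\subseteq\cdots$ of $\cA$, each surjecting onto $\mathcal B$,
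such that every $E$ has a frame over $\cA_a/(\cA_a\cap\cN_a)$. For $a=1$ any
coherent subalgebra surjecting onto $\mathcal B$ will do. Given $\cA_a$, consider
for each coherent subalgebra $\cA'\supseteq\cA_a$ the coherent $\mathcal B$-module
$$\mathcal G(\cA')=(\cA'\cap\cN_a)/(\cA'\cap\cN_{a+1}).$$
The direct limit of these modules is $j_*(I^a/I^{a+1})$, which has no $H^1$ because
$U''$ is affine. The space $H^1(\mathcal G(\cA_a))$ is finite dimensional, so it
maps to zero in $H^1(\mathcal G(\cA_{a+1}))$ for some $\cA_{a+1}$.

The obstruction to lifting a frame to $\cA_a/(\cA_a\cap\cN_{a+1})$ consists of
classes in $H^1(E\otimes\mathcal G(\cA_a))$. Since $E\otimes\mathcal B$ is trivial,
this is a direct sum of copies of $H^1(\mathcal G(\cA_a))$, compatibly with
enlarging $\cA_a$. So the obstruction vanishes over $\cA_{a+1}$, as required.

For large $a$ we have $\cN_a=0$, and we take $W=\Spec\cA_a$. The inclusion
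$\cA_a\subseteq j_*\cO_{U''}$ gives a section over $U''$.
\end{proof}

\begin{proposition}\label{propFP}
Let $f:Y\to X$ be a finite surjective morphism of proper varieties and $x\in X(k)$.
There is a finitely presented formal group $\Gamma$ such that the tensor category of
bundles on $X$ that are trivial on $Y$, with the fibre functor at $x$, is equivalent
to that of finite dimensional $H$-modules. If $X$ is normal, $\Gamma$ can be taken
Galois.
\end{proposition}

\begin{proof}
Let $g:W\to X$ be as in Lemma \ref{lemCOVER}. The algebras $A^0$, $A^1$, $A^2$ of
global functions on $W$, $W\times_XW$, $W\times_XW\times_XW$ are finite dimensional.
By (1), every irreducible component of $W$ surjects onto $X$. Choose points
$v_0,\dots,v_l$ over $x$, one in each connected component of $W$.

For an algebra $R$, a \emph{gauge} is a unit $\gamma\in A^0\otimes R$ with
$\gamma(v_0)=1$. Gauges act on cocycles $c\in A^1\otimes R$ by
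$$(\gamma\cdot c)(w_0,w_1)=\gamma(w_0)\,c(w_0,w_1)\,\gamma(w_1)^{-1}.$$

\emph{Step 1: the algebra $H$.} By (1), a nonzero element of $A^0$ is nonzero on a
general scheme-theoretic fibre of $g$. So there is a finite union $Q$ of closed
fibres with $A^0\subseteq\cO(Q)$. Let $\fm\subseteq\fn$ be the nilradicals of these
two algebras. Choose a subspace $\fr\subseteq\fn$ such that
$\fn^a=(\fm\cap\fn^a)\oplus(\fr\cap\fn^a)$ for all $a\ge1$. For every $R$,
multiplication
\begin{equation}\label{eqFACT}
(1+\fm\otimes R)\times(1+\fr\otimes R)\longrightarrow 1+\fn\otimes R
\end{equation}
is bijective, as one sees by solving successively modulo the powers of $\fn$.

Let $s:Q\to Q_{\rm red}$ be the retraction. Since $Q$ is a union of fibres,
$\iota=(\mathrm{id},s)$ maps $Q$ to $W\times_XW$. Every cocycle satisfies
$\iota^*c\in1+\fn\otimes R$. Call $c$ \emph{normalized} if
$$c(v_i,v_0)=1\ \text{ for all } i,\qquad \iota^*c\in1+\fr\otimes R.$$
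For every cocycle $c$ there is exactly one gauge $\gamma$ with $\gamma\cdot c$
normalized. Indeed, the first condition determines $\gamma$ modulo $\fm\otimes R$.
The remaining gauges $\gamma\in1+\fm\otimes R$ act on $\iota^*c$ by left
multiplication, and \eqref{eqFACT} applies.

In bases of $A^0$, $A^1$, $A^2$ and $\cO(Q)$, being a normalized cocycle is a finite
system of noncommutative polynomial equations in finitely many unknowns. So there is
a finitely presented algebra $H$ with a universal normalized cocycle, from now on
denoted by $c$. This cocycle generates $H$, and
$$\operatorname{Hom}(H,R)=\{\text{cocycles with values in }R\}/\text{gauge}.$$

\emph{Step 2: the Hopf structure.} Cocycles $c'$, $c''$ with values in $R'$, $R''$
have a product $c'\boxtimes c''$ with values in $R'\otimes R''$. This operation is
associative, symmetric and compatible with gauges. Hence $c\boxtimes c$ and the
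trivial cocycle define maps $\Delta$ and $\varepsilon$ that make $H$ a cocommutative
bialgebra. The element $c^{-1}$ is a cocycle with values in $H^{\rm op}$, and it
defines a homomorphism $S:H\to H^{\rm op}$.

To see that $S$ is an antipode, define $\mu:H\otimes H^{\rm op}\to H$ by
$\mu(a\otimes b)=ab$. The space $R=\mu^{-1}(k)$ is the stabilizer of the line
$k\cdot1$ in the bimodule $H$. So it is a subalgebra, and $\mu:R\to k$ is a
homomorphism. The cocycle $c\boxtimes c^{-1}$ is sent to $1$ by $\mu$, so it has
values in $R$. Its classifying map $(1\otimes S)\Delta$ therefore factors through
$R$, and $\mu(1\otimes S)\Delta=\varepsilon$. The same argument with
$a\otimes b\mapsto ba$, together with cocommutativity, gives the other antipode
identity. Let $\Gamma$ be the resulting formal group.

\emph{Step 3: the equivalence.} By (2), quasi-coherent sheaves satisfy effective
descent along $g$. For an $H$-module $M$ of any dimension, $c$ is a descent datum on
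$\cO_W\otimes M$. We obtain a flat quasi-coherent sheaf $E_M$ on $X$, whose fibre at
$x$ is identified with $M$ through $v_0$. By Step 1, the $E_M$ with $\dim M<\infty$
are exactly the vector bundles that are trivial on $W$.

A morphism $E_M\to E_N$ is an element
$\varphi\in A^0\otimes\operatorname{Hom}_k(M,N)$ that intertwines the descent data.
Let $c'$ be the image of $c$ with values in $R=\operatorname{End}_k(M\oplus N)$. The
unit $\gamma=1+\varphi$ of $A^0\otimes R$ fixes $c'$. Put $\gamma_0=\gamma(v_0)$.
The gauge $\gamma_0^{-1}\gamma$ sends $c'$ to $\gamma_0^{-1}c'\gamma_0$, and both of
these cocycles are normalized. By uniqueness $\gamma=\gamma_0$. So $\varphi$ is
constant, and it is $H$-linear because $c$ generates. Thus $M\mapsto E_M$ is fully
faithful.

Finally, the gauge relating $\Delta(c)$ to $c\boxtimes c$ gives isomorphisms
$E_M\otimes E_N\simeq E_{M\otimes N}$ that are the identity at $x$. They respect
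associativity and symmetry, since morphisms are determined by their value at $x$.

\emph{Step 4: the normal case.} Let $T\subseteq W$ be a reduced irreducible
component through $v_0$, and put $K=k(X)$ and $K'=k(T)$. Every gauge equals $1$ on
$T$. So $c$ restricts to a $\Gamma$-cocycle on $T\to X$, and hence to a
$\Gamma$-cocycle $c_K$ on $\Spec K'\to\Spec K$. Let $H'$ be the Hopf subalgebra
generated by the coefficients of $c_K$, and $H'^+$ its augmentation ideal. Let
$M=H/HH'^+$, and let $m\in M$ be the class of $1$.

We have $c_Km=m$. So the section $1\otimes m$ of $\cO_T\otimes M$ descends to
$E_M\otimes K$. Let $\Spec A\subseteq X$ be open, with inverse image
$\Spec B\subseteq T$. Since $A$ is normal, the sequence
$0\to A\to K\oplus B\to K'$ is exact. It stays exact after tensoring with the flat
sheaf $E_M$. Hence $1\otimes m$ descends to a global section of $E_M$, that is, to a
morphism $E_k\to E_M$. By Step 3 the vector $m$ is $H$-invariant, so $H^+=HH'^+$.

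By Newman's theorem \cite{Ne}, a Hopf subalgebra $H'$ of a cocommutative Hopf
algebra $H$ is determined by $HH'^+$. Therefore $H'=H$, and $\Gamma$ is Galois.
\end{proof}

We turn to the converse.

\begin{defi}
A \emph{model} of $\Gamma$ is a finite surjective morphism $D\to Z$ of integral
projective curves, with a generating $\Gamma$-cocycle $c$ on it, such that
\begin{enumerate}
\item[(i)] $\cO_Z$ is the equalizer of $\cO_D\rightrightarrows\cO_{D\times_ZD}$;
\item[(ii)] for each homomorphism $\rho:H\to M_r(k)$ there is a vector bundle
$E_\rho$ on $Z$ with a frame on $D$ whose cocycle is $\rho(c)$.
\end{enumerate}
\end{defi}

Both conditions hold by flat descent if $Z$ is smooth. For any model,
$\rho\mapsto E_\rho$ is a tensor functor because $c$ is grouplike. It is fully
faithful: by (i), a morphism $E_\rho\to E_{\rho'}$ is a constant matrix intertwining
$\rho(c)$ and $\rho'(c)$, and $c$ generates.

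In the next proof, poles are removed by a separable cover that is close to
Frobenius. A related extension problem for unipotent torsors is studied in
\cite{Ba2}.

\begin{lemma}\label{lemSMOOTH}
A Galois formal group has a model with $Z$ smooth.
\end{lemma}

\begin{proof}
Let $c$ be a generating cocycle for $K'/K$. These data descend to a finitely
generated field. So we may assume that $K$ is finitely generated over $k$ and, after
adjoining a variable, of transcendence degree $n\ge1$. Enlarging $K'$, we may assume
that it is a Galois extension of some $K^{1/q}$, with group $\Sigma$.

Choose an \'etale $\Sigma$-cover $\widetilde U\to U$ of smooth affine varieties with
function fields $K'\supseteq K^{1/q}$. The target $U^{(q)}$ of the relative
Frobenius has function field $K$. After shrinking, $U$ is \'etale over
$\mathbb A^n$ and $c$ is a $\Gamma$-cocycle on $\widetilde U\to U^{(q)}$.

For smooth $T$ put $\mathcal R(T)=T\times_{T^{(q)}}T$. The scheme
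$\widetilde U\times_{U^{(q)}}\widetilde U$ is the disjoint union over
$\sigma\in\Sigma$ of copies of $\mathcal R(\widetilde U)$, embedded by
$(u,u')\mapsto(u,\sigma u')$. The elements $c_\sigma=c(u,\sigma u)$ lie in
$\Gamma(\widetilde U)=\Gamma(k)$. On $\mathcal R(\widetilde U)$ we have
\begin{equation}\label{eqSIGMA}
c(u,\sigma u')=c(u,u')\,c_\sigma,\qquad
c(\sigma u,\sigma u')=c_\sigma^{-1}\,c(u,u')\,c_\sigma .
\end{equation}

\emph{Step 1: restriction to an affine curve.} Translation of the \'etale
coordinates makes $\widetilde U$ an $\alpha_q^n$-torsor over $\widetilde U^{(q)}$,
so $\mathcal R(\widetilde U)=\widetilde U\times\alpha_q^n$. By the cocycle identity,
$H$ is generated by the $c_\sigma$ and the coefficients of the restrictions of $c$
to the $n$ subschemes $\widetilde U\times\alpha_q$. Since $\widetilde U$ is reduced,
each of these coefficient spaces is spanned by those on finitely many
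$\{u\}\times\alpha_q$. The points $u$ can be chosen one at a time in nonempty open
sets. We obtain finitely many subschemes $J_i\simeq\alpha_q$ of $\widetilde U$,
supported at points $u_i$ with distinct images in $U$, such that
\begin{equation}\label{eqGEN}
\text{the $c_\sigma$ and the coefficients of the $c|_{\{u_i\}\times J_i}$ generate
$H$.}
\end{equation}

Let $J\subset U$ be the image of $\coprod J_i$. If $n\geq2$, take a general
hypersurface section of $U$ of large degree containing $J$. It is smooth at $J$,
because $J$ has embedding dimension one. Away from $J$ the linear system defines an
immersion. By Bertini's theorems \cite[Th\'eor\`eme 6.3]{Jo}, the section is smooth
and its inverse image in $\widetilde U$ is irreducible. Repeating this, we find a
smooth curve $C_0\subseteq U$ containing $J$ whose inverse image $\widetilde C_0$ is
connected.

\emph{Step 2: removing the poles.} Let $b$ be a point at infinity of $C_0$, with
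complete local field $L_b$. Let $k((z))\supseteq L_b$ be the complete local field of
$\widetilde C_0$ at a point above $b$. There the restriction of $c$ to
$\mathcal R(\widetilde C_0)$ has the form
$$1+\sum_{0<i<q}a_i\,(z'-z)^i,\qquad a_i\in k((z))\otimes H .$$
Let $m\geq1$ bound the pole orders of the $a_i$. Define a separable extension
$L_b'=k((y))$ of $k((z))$ by
$$z=y^q+y^{qm+1}.$$
Modulo $(y'-y)^q$ we have $z'-z=y^{qm}(y'-y)$. So the pullback of $c$ is a
polynomial in $y'-y$ with coefficients in $k[[y]]\otimes H$.

Let $d$ be divisible by all the degrees $[L_b':L_b]$. By weak approximation and
Krasner's lemma there is an \'etale $k(C_0)$-algebra $L$ of degree $d$ such that
\begin{itemize}
\item its completion at each $b$ is a product of copies of $L_b'$;
\item it splits completely at the points of $J$;
\item it is totally ramified at one other point of $C_0$.
\end{itemize}
As $\widetilde C_0\to C_0$ is \'etale, the last condition shows that $L$ and
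$L\otimes_{k(C_0)}k(\widetilde C_0)$ are fields. Let $C$ and $D$ be their smooth
projective curves. The $\Sigma$-cover $D\to C$ is \'etale: over $C_0$ by base
change, and at infinity because $L_b'$ contains the Galois extension $k((z))$ of
$L_b$.

Put $Z=C^{(q)}$. Then $D\times_ZD$ is a disjoint union of copies of $\mathcal R(D)$,
and $c$ pulls back to the part lying over $C_0$. By the computation above, its
restriction to $\mathcal R(D)$ is regular at one point of each $\Sigma$-orbit at
infinity. By \eqref{eqSIGMA} it is regular on all of $D\times_ZD$. The identities
defining a $\Gamma$-cocycle extend by flatness over $Z$. Finally, each $J_i$ lifts
to $D$ by the splitting condition, so this cocycle generates by \eqref{eqGEN}.
\end{proof}

For arbitrary formal groups we use pinching, as in \cite{HdST}.

\begin{lemma}\label{lemPINCH}
Every finitely presented formal group has a model.
\end{lemma}

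\begin{proof}
Let $V_0\ni1$ be a finite dimensional subcoalgebra that generates $H$, and put
$B=\Spec V_0^*\subseteq\Gamma$. Embed $B$ in a projective space of dimension at
least two. Let $D$ be a general complete intersection curve of large degree
containing $B$. It is Cohen--Macaulay, and it is smooth and irreducible outside $B$
by Bertini's theorems. So it is integral.

Let $Z$ be obtained by pinching $B$ to a point \cite{Fe}. Thus $\cO_Z=k+I$ near that
point, where $I$ is the ideal of $B$. In any tensor power of $\cO_D$ over $\cO_Z$,
the ideal generated by $I$ maps isomorphically onto $I$ under multiplication. Hence
the $n$-fold fibre power of $D$ over $Z$ is the union of the diagonal and $B^n$,
glued along $B$.

Define $c$ to be $1$ on the diagonal and $b_0b_1^{-1}$ on $B\times B$. This is a
$\Gamma$-cocycle whose coefficient space contains $V_0$, and (i) is clear. For (ii),
lift $\rho|_B\in\GL_r(\cO(B))$ to an invertible matrix $\beta$ near $B$. Let
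$E_\rho\subseteq\cO_D^r$ be the sheaf equal to $\beta\,\cO_Z^r$ near the pinch point
and to $\cO_D^r$ elsewhere. The standard frame has cocycle $\rho(c)$.
\end{proof}

The next lemma encodes the relations of $H$ in a curve.

\begin{lemma}\label{lemREL}
Let $(D\to Z,c)$ be a model of a finitely presented formal group. There is a finite
surjective morphism $Y\to Z$, with $Y$ connected, such that the vector bundles on
$Z$ that are trivial on $Y$ are exactly the $E_\rho$.
\end{lemma}

\begin{proof}
Let $V\ni1$ be the coefficient space of $c$. Choose $m\ge2$ such that the kernel of
the map from the tensor algebra of $V$ onto $H$ is generated in degrees at most $m$.
Let $V^a\subseteq H$ be the subcoalgebra spanned by the products of $a$ elements of
$V$, and put $B_a=\Spec(V^a)^*\subseteq\Gamma$. Functions on $B_a$ are linear forms
on $V^a$. Let $Y$ be the coequalizer, as in Lemma \ref{lemEQ}, of the two maps
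$$(D\times_ZD)\times B_{m-1}\rightrightarrows D\times B_m$$
that send $(d_0,d_1,b)$ to $(d_1,b)$ and to $(d_0,c(d_0,d_1)b)$. It is finite and
surjective over $Z$.

A global function on $Y$ is a linear form $\lambda$ on $V^m$ with
$(1\otimes\lambda)(cv)=\lambda(v)$ for all $v\in V^{m-1}$. Comparing coefficients
gives $\lambda(uv)=\varepsilon(u)\lambda(v)$ for $u\in V$. So
$\lambda=\lambda(1)\varepsilon$, and $Y$ is connected.

Let $E$ have rank $r$. Since $H^0(D,\cO_D)=k$, a frame of $E$ on $D\times B_m$ has
the form $\tau(d)\lambda(b)$, where $\tau$ is a frame on $D$ and
$\lambda\in\GL_r(\cO(B_m))$ satisfies $\lambda(1)=1$. Let $e$ be the cocycle of
$\tau$, and view $\lambda$ as a linear map $V^m\to M_r(k)$. By Lemma \ref{lemEQ},
the frame comes from $Y$ if and only if
\begin{equation}\label{eqREL}
e\,\lambda(v)=(1\otimes\lambda)(cv)\qquad\text{for all }v\in V^{m-1}.
\end{equation}
For $E=E_\rho$ this holds with $\lambda=\rho|_{V^m}$.

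Conversely, suppose that \eqref{eqREL} holds. Taking $v=1$ gives
$e=(1\otimes\lambda)(c)$. Comparing coefficients then gives
$\lambda(u)\lambda(v)=\lambda(uv)$ for $u\in V$ and $v\in V^{m-1}$. So $\lambda|_V$
satisfies all relations of degree at most $m$, and it extends to a homomorphism
$\rho:H\to M_r(k)$. Then $e=\rho(c)$, and $E\simeq E_\rho$ by (i).
\end{proof}

The last construction is an algebraic version of the mapping cone of $Y\to Z$.

\begin{lemma}\label{lemCONE}
Let $Z$ be an integral projective curve and $Y\to Z$ a finite surjective morphism,
with $Y$ connected. There is a projective rationally chain connected variety $X$
whose tensor category of numerically flat bundles is equivalent to that of the
bundles on $Z$ that are trivial on $Y$. Each fibre functor at a point of $X(k)$
corresponds to one at a point of $Z(k)$. If $Z$ is smooth, then $X$ is normal and
has at most one singular point.
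\end{lemma}

\begin{proof}
Embed $Y$ in $P=Z\times\PP^N$ over $Z$, with $N\geq1$. Choose a very ample $L$ on
$P$ such that $Y$ is the zero scheme of sections $g_1,\dots,g_r$ of $L$ and
$H^1(Y,L^a)=0$ for all $a\ge1$. Let $s_1,\dots,s_n$ be sections generating $L^2$.
The map
$$\mathcal V=\cO_P\oplus(L^{-1})^{\oplus rn}\longrightarrow L^{\oplus r},\qquad
(t,(u_{ij}))\longmapsto\Big(tg_i-\sum_js_ju_{ij}\Big)_i$$
is surjective. Let $T\subseteq\PP(\mathcal V)$ be the bundle of lines in its kernel.
Then $h:T\to Z$ is a composite of two projective bundles.

The section $P_0=\{u=0\}$ of $\PP(\mathcal V)$ meets $T$ exactly in the scheme $Y$.
Its conormal bundle is $L^{\oplus rn}$. So if $J$ is the ideal of $Y$ in $T$, then
$J^a/J^{a+1}$ is a quotient of a direct sum of copies of $L^a|_Y$. As $\dim Y=1$,
\begin{equation}\label{eqVAN}
H^1(Y,J^a/J^{a+1})=0\qquad\text{for all }a\ge1.
\end{equation}

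The sections of $\mathcal V^\vee$ map $\PP(\mathcal V)$ onto the projective cone
over the Segre embedding of $P\times\PP^{rn-1}$. This map contracts $P_0$ to the
vertex and is an isomorphism elsewhere. Let $\phi:T\to X$ be the Stein factorization
of its restriction to $T$. Then $X$ is a projective variety and
$\phi_*\cO_T=\cO_X$. The connected scheme $Y$ is contracted to a point $o$, and
$T\setminus Y\simeq X\setminus\{o\}$. If $Z$ is smooth, so is $T$, and then $X$ is
normal and is smooth outside $o$.

Every geometric fibre of $h$ is rationally chain connected and meets $Y$. So every
geometric point of $X$ is joined to $o$ by a chain of rational curves.

Both $\phi^*$ and $h^*$ are fully faithful tensor functors on vector bundles. Let
$F$ be numerically flat on $X$. Numerically flat bundles on projective spaces are
trivial, so cohomology and base change, applied twice, gives $\phi^*F=h^*E$ for a
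bundle $E$ on $Z$. This bundle is trivial on $Y$, because $F$ is trivial near $o$.
Conversely, let $E$ on $Z$ be trivial on $Y$. It is numerically flat since $Y\to Z$
is surjective. By \eqref{eqVAN} and Lemma \ref{lemFORMAL}, $h^*E=\phi^*F$ for a
bundle $F$ on $X$, and $F$ is then numerically flat. For $t\in T(k)$, the fibre
functors at $\phi(t)$ and $h(t)$ correspond.
\end{proof}

We can now prove Theorem \ref{teoINTRO}, in the following form.

\begin{theorem}\label{teoMAIN}
\begin{enumerate}
\item Let $X$ be a proper rationally chain connected variety. Then
$\pi^S(X,x)\simeq\Gamma^{\alg}$ for a finitely presented formal group $\Gamma$. If
$X$ is normal, then $\Gamma$ can be taken Galois, and $\pi^S(X,x)=\pi(X,x)$.
\item Let $\Gamma$ be a finitely presented formal group. Then
$\Gamma^{\alg}\simeq\pi^S(X,x)$ for a projective rationally chain connected variety
$X$. If $\Gamma$ is Galois, then $X$ can be taken normal with at most one singular
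point.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $Y\to X$ be as in Lemma \ref{lemCHAIN}. A numerically flat bundle is trivial
on rational curves, hence on $Y$. Conversely, a bundle that is trivial on $Y$ is
numerically flat. So Proposition \ref{propFP} gives $\Gamma$. If $X$ is normal, then
$\pi^S(X,x)$ is profinite by Lemma \ref{lemGAL}, so it equals $\pi(X,x)$.

(2) Choose a model by Lemma \ref{lemPINCH}, or by Lemma \ref{lemSMOOTH} if $\Gamma$
is Galois. Lemma \ref{lemREL} identifies the finite dimensional $H$-modules with the
bundles on $Z$ that are trivial on $Y$. Lemma \ref{lemCONE} identifies these with
the numerically flat bundles on $X$. Both equivalences respect tensor products and
fibre functors.
\end{proof}

\begin{corollary}\label{corALL}
Each of the following is the fundamental group scheme of a normal projective
rationally chain connected variety with at most one singular point:
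\begin{enumerate}
\item every finite $k$-group scheme;
\item the Tannakian group of the bundles on $Z$ that are trivial on $Y$, for any
finite surjective morphism $Y\to Z$ of proper varieties with $Z$ normal, for
instance any power of Frobenius.
\end{enumerate}
\end{corollary}

\begin{proof}
A finite group scheme $G$ is the formal group with $H=\cO(G)^*$, and it equals its
completion. Embed $G$ in $\GL_n$. The generic fibre of $\GL_n\to\GL_n/G$ is a
$G$-torsor $\Spec K'\to\Spec K$ with $K'$ a field. Its cocycle is the projection
$\Spec K'\times G\to G$, whose coefficient space is $H$. So $G$ is Galois. Part (2)
follows from Proposition \ref{propFP} and Theorem \ref{teoMAIN}.
\end{proof}

\begin{example}\label{exINF}
Let $\xi=x_0+sx_1+s^2x_2$, where $s$ is a central variable. Let $H$ be the quotient
of the free algebra $k\langle x_0,x_1,x_2\rangle$ by the $2p+1$ coefficients of
$\xi^p$. Declare the $x_i$ primitive. Then $\xi^p$ is primitive, so $H$ is a
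finitely presented cocommutative Hopf algebra.

Take $K=k(s,t^p)$, $K'=k(s,t)$ and $\delta=t\otimes1-1\otimes t$, and put
$$c=\sum_{i<p}\frac{\delta^i\xi^i}{i!}\ \in\ (K'\otimes_KK')\otimes H.$$
This is a cocycle because $\xi^p=0$, and it is grouplike because $\delta^p=0$. Its
coefficients include $x_0,x_1,x_2$. So $\Gamma$ is Galois. By the proof of Lemma
\ref{lemGAL}, $\Gamma^{\alg}$ is connected of height one.

For $\lambda\in k^*$, send $x_0,x_1,x_2$ respectively to
$$\lambda\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\lambda\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\lambda\begin{pmatrix}0&0\\-1&0\end{pmatrix}.$$
The image of $\xi$ has square zero, so this defines an $H$-module. It is simple, and
$x_1$ has determinant $-\lambda^2$ on it. So $\Gamma^{\alg}$ has infinitely many
irreducible representations, whereas a finite group scheme has finitely many. By
Theorem \ref{teoMAIN}, for every $p$ there is a normal projective rationally chain
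connected variety whose fundamental group scheme is exactly this infinite local
group scheme.
\end{example}

\begin{remark}
The singular point in Theorem \ref{teoINTRO} cannot be removed. The group
$\mathbb Z/p\mathbb Z$ occurs by Corollary \ref{corALL}, but the \'etale fundamental
group of a smooth proper rationally chain connected variety has order prime to $p$
\cite{CL2}. We do not determine which of the group schemes in Theorem \ref{teoINTRO}
occur for smooth varieties, or in a fixed dimension.
\end{remark}

\begin{thebibliography}{BHdS}

\bibitem[AB]{AB} M. Antei and I. Biswas, \emph{On the fundamental group scheme of
rationally chain connected varieties}, Int. Math. Res. Not. (2016);
arXiv:1410.1166.

\bibitem[AM]{AM} M. Antei and V. B. Mehta, \emph{Vector bundles over normal
varieties trivialized by finite morphisms}, Arch. Math. 97 (2011).

\bibitem[Ba1]{Ba1} G. Bassan, \emph{Finite group schemes as fundamental group
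schemes of smooth projective varieties}, arXiv:2608.27246.

\bibitem[Ba2]{Ba2} G. Bassan, \emph{\'Etale extensions of unipotent torsors},
arXiv:2605.04182.

\bibitem[Bi]{Bi} I. Biswas, \emph{On the fundamental group-scheme}, Bull. Sci. Math.
133 (2009).

\bibitem[BdS1]{BdS1} I. Biswas and J. P. dos Santos, \emph{Vector bundles
trivialized by proper morphisms and the fundamental group scheme}, J. Inst. Math.
Jussieu 10 (2011).

\bibitem[BdS2]{BdS2} I. Biswas and J. P. dos Santos, \emph{Vector bundles
trivialized by proper morphisms and the fundamental group scheme, II},
arXiv:1004.3609.

\bibitem[BdS3]{BdS3} I. Biswas and J. P. dos Santos, \emph{Triviality criteria for
vector bundles over rationally connected varieties}, J. Ramanujan Math. Soc. 28
(2013).

\bibitem[BHdS]{BHdS} I. Biswas, P. H. Hai and J. P. dos Santos, \emph{Connections on
trivial vector bundles over projective schemes}, arXiv:2106.08547.

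\bibitem[CL1]{CL1} A. Chambert-Loir, \emph{\`A propos du groupe fondamental des
vari\'et\'es rationnellement connexes}, arXiv:math/0303051.

\bibitem[CL2]{CL2} A. Chambert-Loir, \emph{Points rationnels et groupes
fondamentaux: applications de la cohomologie $p$-adique}, Ast\'erisque 294 (2004).

\bibitem[Fe]{Fe} D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc.
Math. France 131 (2003).

\bibitem[HdST]{HdST} P. H. Hai, J. P. dos Santos and D. V. Thinh, \emph{Singular
varieties and infinitesimal non-commutative Witt vectors}, arXiv:2507.06768.

\bibitem[Jo]{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications},
Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Quotient spaces modulo algebraic groups}, Ann.
of Math. 145 (1997).

\bibitem[La]{La} A. Langer, \emph{On the S-fundamental group scheme}, Ann. Inst.
Fourier 61 (2011).

\bibitem[LL]{LL} L. Li and G. Liu, \emph{Local fundamental group schemes of
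Frobenius-split varieties}, arXiv:2612.16072.

\bibitem[Li]{Li} J. Lipman, \emph{Rational singularities, with applications to
algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).

\bibitem[Ne]{Ne} K. Newman, \emph{A correspondence between bi-ideals and sub-Hopf
algebras in cocommutative Hopf algebras}, J. Algebra 36 (1975).

\bibitem[N1]{N1} M. V. Nori, \emph{On the representations of the fundamental group},
Compositio Math. 33 (1976).

\bibitem[N2]{N2} M. V. Nori, \emph{The fundamental group-scheme}, Proc. Indian Acad.
Sci. Math. Sci. 91 (1982).

\bibitem[Pa]{Pa} C. Pauly, \emph{A smooth counterexample to Nori's conjecture on the
fundamental group scheme}, Proc. Amer. Math. Soc. 135 (2007).

\end{thebibliography}

\end{document}
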